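\documentclass[11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{defn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\Am}{\mathbf{A}}
\newcommand{\Bm}{\mathbf{B}}
\newcommand{\Cm}{\mathbf{C}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title{Exact Limits of Linear Caching in Wireless D2D Networks, and a Factor $3/2$ for Arbitrary Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the single-hop Device-to-Device (D2D) caching network of Ji, Caire and Molisch, in which $n$ users store $M$ files each from a library of $m$ files and request segments of long files. Their scheme has rate $m/M-1$ when $t=Mn/m$ is an integer, and uses memory sharing otherwise. It is known to be optimal within a factor of $4$, and exact converses for general $n$ and $t$ have required uncoded caching.

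We prove that the scheme is exactly optimal among all linear codes, for every $n$, $m$ and $M$. For integer $t$, only the caching needs to be linear, and the delivery may be arbitrary. For files of finite length, the converses hold after adding one requested segment to each cache. For the shared-link network, the same method shows that no scheme with linear caching and memory $M$ beats the Maddah-Ali--Niesen scheme with memory $M+1$.

For unrestricted codes and long files, we bound the multiplicative gap by $2$ in all regimes, and by $3/2+O(1/t)$. The latter bound also improves the factor of $2$ known for shared-link networks with large libraries. Exact optimality under nonlinear caching remains open.
\end{abstract}

\section{Introduction}

On-demand video concentrates many requests on a small library, and user devices have enough memory to hold a useful part of that library. Coded caching turns this memory into bandwidth. In the shared-link network of Maddah-Ali and Niesen \cite{MN}, a server with $m$ files serves $n$ users, each with a cache of $M$ files. When $t=Mn/m$ is an integer, rate $(n-t)/(t+1)$ suffices. Ji, Caire and Molisch \cite{JCM} removed the server from the delivery phase, and showed that the users can serve each other at rate $(n-t)/t=m/M-1$.

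The cut-set converse of \cite{JCM} leaves a gap of $4$, $4t/\lfloor t\rfloor$ or $6$ in its main asymptotic regimes, and an unbounded gap for small $M$. Sengupta and Tandon \cite{ST} characterized the D2D tradeoff within a factor of $8$, and Yapar, Wan, Schaefer and Caire \cite{YWSC} within a factor of $4$. Matching converses for uncoded caching appear in \cite{YWSC,IZY}. They treat each transmitter as a separate shared link, which \cite{YWSC} formalizes as \emph{one-shot} delivery.

For the shared link, the tradeoff under uncoded caching was found in \cite{WTP,YMA1}. Linear coded caching can do strictly better \cite{MN,GV}. The optimal linear tradeoff is known for three users and three files \cite{CX}, and a recent converse \cite{Tun} treats row-wise coded caching, for which $t\le1$. The work closest to ours is that of Yu, Maddah-Ali and Avestimehr \cite{YMA2}. They bound the gap for arbitrary codes by $2.00884$. For large libraries, they obtain a factor of $2$, and exact optimality when $n\le5$ or when $t$ is at least about $n/2$. Their converse also applies to D2D networks, where for large libraries it gives a gap of $2+O(1/t)$.

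Two questions remain: whether coding in the caches helps when the library is large, and whether the factor of $2$ can be reduced.

\subsection{Overview of the Main Results}

We work in the model of \cite{JCM}, where the files are much longer than the requested segments. Our contributions are the following.
\begin{enumerate}
\item With linear caching and arbitrary delivery, the rate $m/M-1$ is optimal at every integer $t$ (Theorem~\ref{th:cache}).
\item If the delivery is also linear, the scheme of \cite{JCM} is optimal for every $M$ (Theorem~\ref{th:linear}).
\item For the shared link, linear caching saves at most one requested segment of memory over the scheme of \cite{MN}, for any numbers of users and files (Theorem~\ref{th:shared}).
\item For arbitrary codes, the gap is at most $\min\{2,\,3/2+O(1/t)\}$ (Theorem~\ref{th:gap}).
\end{enumerate}
Section~\ref{sec:model} gives the model. Sections~\ref{sec:lin} and~\ref{sec:gen} treat linear and unrestricted caching, and Section~\ref{sec:concl} concludes. The proofs are in the Appendices.

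\subsection{Remarks}

A linear cache may mix bits of different files in any way, and no result below assumes one-shot delivery.

Several of our tools are borrowed. Lemma~\ref{lem:BL} is a discrete Brascamp--Lieb inequality of the kind studied in \cite{BCCT,CDKSY}, and the slope chains used with it are Harder--Narasimhan filtrations \cite{HN}. Theorem~\ref{th:linear} uses reduced polynomial bases \cite{Forney,Kailath}. Lemma~\ref{lem:succ} uses the successive decoding argument of \cite{YMA2,WBW}, together with the observation that a user's own transmission is useless to it \cite{JCM,ST}. Lemma~\ref{lem:stair} is a conditional variant of the argument behind \cite[Theorem~4]{YMA2}.

To our knowledge, the new steps are the lifting in Lemma~\ref{lem:lift}, the use of slopes and polynomial degrees as replication counts for coded caches, and the product potential in Appendix~\ref{app:gap}.

\section{Network Model and Problem Definition}
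\label{sec:model}

The library has $m$ independent uniform files. Each file consists of $L$ packets of $F$ bits, and each of the $n$ users requests $L'$ consecutive packets of one file. Every transmission reaches all users, which is the case $r\ge\sqrt2$ of \cite{JCM}. We assume that $L'$ divides $L$ and that $1\le t\le n$, and we write $[k]=\{1,\dots,k\}$.

Cut the library $W$ into $N=mL/L'$ disjoint segments $W_1,\dots,W_N$ of $FL'$ bits. For a converse, it is enough to consider requests for these segments, described by a vector $d\in[N]^n$.

\begin{defn}[Caching Phase]
User $u$ stores a function $Z_u$ of $W$, of at most $MFL$ bits. The caching is \emph{linear} if each $Z_u$ is an $\FF_2$-linear function of $W$. It is \emph{uncoded} if each $Z_u$ is a subset of the bits of $W$. \hfill$\lozenge$
\end{defn}

\begin{defn}[Delivery Phase]
Given $d$, user $u$ broadcasts a function $X_d^u$ of $Z_u$. The code has rate $R$ if $X_d=(X_d^1,\dots,X_d^n)$ has at most $RFL'$ bits for every request. User $u$ estimates $W_{d_u}$ from $(X_d,Z_u)$. The delivery is \emph{linear} if each $X_d^u$ is a linear function of $Z_u$. In the \emph{shared-link network}, $X_d$ may instead be any function of $W$, and $t<1$ is allowed. \hfill$\lozenge$
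\end{defn}

A rate is achievable if it is approached by a sequence of codes with $F\to\infty$ whose worst-case error probability $P_e$ vanishes. By Fano's inequality, such codes satisfy
\begin{equation}\label{eq:fano}
H(W_{d_u}\mid X_d,Z_u)\le\varepsilon FL'\quad\text{for all }d,u,
\end{equation}
with $\varepsilon\to0$. Let $R_L^*(M)$ be the infimum of the achievable rates. Following \cite{JCM}, we fix $L'$ and let the files grow, and we set
\[
R^*(M)=\liminf_{L\to\infty}R_L^*(M).
\]

Let $\rho$ be the piecewise linear function on $[1,\infty)$ that interpolates the values $\rho(s)=n/s-1$ at the positive integers $s$. It is convex and decreasing. By \cite[Theorem~1]{JCM}, the rate
\[
R(M)=\rho(Mn/m)
\]
is achievable for every $L$, with uncoded caching and linear delivery. We also use the notation
\[
M^+=M+L'/L,\qquad \mu^+=M^+/m=M/m+1/N,\qquad t^+=n\mu^+.
\]

\section{Linear Caching and Converse Bounds}
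\label{sec:lin}

\subsection{The D2D Network}

The first converse puts no restriction on the delivery.

\begin{theorem}\label{th:cache}
For all $n,m,M,L,L'$, every rate $R$ achievable with linear caching satisfies
\[
R\ge\frac{m}{M^+}-1.
\]
If the caching is uncoded, then $R\ge R(M^+)$. \hfill$\square$
\end{theorem}

The proof is in Appendix~\ref{app:cache}. For linear codes, we also obtain the memory-sharing segments.

\begin{theorem}\label{th:linear}
For all $n,m,M,L,L'$, every rate $R$ achievable with linear caching and linear delivery satisfies $R\ge R(M^+)$. \hfill$\square$
\end{theorem}

The proof is in Appendix~\ref{app:linear}. Since $M^+\to M$ as $L\to\infty$, these bounds meet the achievable rate.

\begin{corollary}\label{cor:exact}
As $L\to\infty$, the optimal rate converges to $R(M)$ in each of the following classes:
\begin{enumerate}
\item linear caching and linear delivery, for every $M$;
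\item linear caching and arbitrary delivery, for integer $t$;
\item uncoded caching and arbitrary delivery, for every $M$. \hfill$\square$
\end{enumerate}
\end{corollary}

\subsection{The Shared-Link Network}

Let $R_{\rm MN}(M)$ be the rate of \cite{MN}, that is, the linear interpolation of $(n-t)/(t+1)$ between the integers $t=0,\dots,n$.

\begin{theorem}\label{th:shared}
In the shared-link network with $M^+\le m$, every rate $R$ achievable with linear caching and arbitrary delivery satisfies $R\ge R_{\rm MN}(M^+)$. In particular, if whole files are requested ($L=L'$), then $R\ge R_{\rm MN}(M+1)$. \hfill$\square$
\end{theorem}

The proof is in Appendix~\ref{app:shared}.

\subsection{An Example}

Let $n=3$, and split every segment into halves $A$ and $B$. The three users store $A$, $B$ and $A+B$, respectively, so $t=3/2$. Here it is not meaningful to ask how many users store a given bit. The proof of Theorem~\ref{th:linear} supplies a substitute.

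The values of a pair of bits $(A,B)$ that are invisible to user $u$ form a line $K_u$ in a plane. Choose distinct points $\omega_1,\omega_2,\omega_3$ in an extension field, and consider the polynomial vectors $p(z)$ with $p(\omega_u)\in K_u$ for all $u$. They have a basis of two vectors whose degrees add up to $3$. No nonzero constant vector lies on all three lines, so the degrees are $1$ and $2$.

The proof shows that a basis vector of degree $s$ costs at least $n/s-1$ transmitted bits. This is the cost, in \cite{JCM}, of a bit stored by $s$ users. The rate is therefore at least $\frac12\cdot2+\frac12\cdot\frac12=\frac54=R(M)$.

\subsection{Discussions}

All three theorems start from the same reduction. At the cost of one segment of memory, a linear cache that mixes files can be replaced by one that treats all files separately and identically. This limits the gain of schemes such as \cite{GV}.

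The cost cannot be lowered in general. In the shared-link network with $L=L'$ and $M=0$, rate $m$ is achievable, while $R_{\rm MN}(c)\to m/c-1$ as $n\to\infty$. Hence $M+1$ in Theorem~\ref{th:shared} cannot be replaced by $M+c$ for any constant $c<1$.

\section{Unrestricted Caching}
\label{sec:gen}

\subsection{Multiplicative Gap}

We now allow arbitrary caching and delivery functions.

\begin{theorem}\label{th:gap}
For all $n,m,M$ with $1\le t<n$, we have $R^*(M)\ge R(M)/2$. If $t>1$, we also have
\begin{equation}\label{eq:main}
R^*(M)\ge\frac23\cdot\frac{2t-2}{2t+3}\left(\frac mM-1\right),
\end{equation}
and consequently
\begin{equation}\label{eq:gap}
\frac{R(M)}{R^*(M)}\le\min\left\{2,\ \frac32\cdot\frac{t}{\lfloor t\rfloor}\cdot\frac{2t+3}{2t-2}\right\}.
\end{equation}
The bound \eqref{eq:main} holds for the shared-link network as well. \hfill$\square$
\end{theorem}

The proof is in Appendix~\ref{app:gap}.

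\subsection{Discussions}

The bound \eqref{eq:gap} takes no limit in $n$ or $m$, and it covers $M<1/2$. For $t\to\infty$, it replaces both factors $4$ and $6$ of \cite[Theorem~3]{JCM} by $3/2$. Since $R_{\rm MN}(M)\le m/M-1$, the bound \eqref{eq:main} also improves the large-library factor of $2$ in \cite{YMA2} whenever $t>17/2$.

One would like to have $R^*(M)=R(M)$ with no hypothesis on the code. We neither prove nor disprove this. It would imply that the scheme of \cite{MN} is optimal for large libraries and any number of users. Indeed, take a shared-link code for $n-1$ users, let an $n$-th user store the library and act as the server, and rotate this role over $n$ equal parts of each packet. The result is a D2D code with the same rate and with $t$ increased by one. This map takes the rate curve of \cite{MN} to $R(M)$.

\section{Conclusions}
\label{sec:concl}

In the streaming model of \cite{JCM}, no linear code improves on uncoded caching with XOR delivery. At integer $t$, an improvement would require nonlinear caching. No code can gain more than a factor of $\min\{2,\,3/2+O(1/t)\}$. Two cases of exact optimality remain open: nonlinear caching, and, at non-integer $t$, linear coded caching combined with nonlinear D2D delivery.

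\appendices

\section{The Lifting Lemma}

\begin{lemma}\label{lem:lift}
Consider a code of rate $R$ with linear caching that satisfies \eqref{eq:fano}. There exist a binary vector space $V$ of dimension $D>0$ and subspaces $K_1,\dots,K_n$ of codimension at most $\mu^+D$ with the following property. Let $\vv=(v_1,\dots,v_n)$ be uniform on $V^n$, and let $Y_u=(v_j\bmod K_u)_{j\in[n]}$. Then there is a message $X=(X^1,\dots,X^n)$ of at most $RD$ bits such that $X^u$ is a function of $Y_u$ and
\[
H(v_u\mid X,Y_u)\le\varepsilon D\quad\text{for all }u.
\]
If the caching is uncoded, the $K_u$ are coordinate subspaces. If the delivery is linear, so is $X$. For a shared-link code, the same holds with $X$ a function of $\vv$. \hfill$\square$
\end{lemma}

\begin{IEEEproof}
Index the segments by $\ZZ_N$. Write $Z_u=\Phi_uW$ and $W_i=P_iW$. An element of $V$ is a family $v=(v(d))_{d\in\ZZ_N^n}$ of entire libraries, so $D=N^{n+1}FL'$. Set
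\[
K_u=\{v:\ \Phi_uv(d)=0\text{ and }P_{d_u}v(d)=0\text{ for all }d\}.
\]
Its codimension is at most $N^n(MFL+FL')=\mu^+D$.

Let $\mathbf e_j$ be the $j$-th unit vector of $\ZZ_N^n$. For each $d\in\ZZ_N^n$ and each nonzero $s\in\ZZ_N$, run the given delivery with request $d$ on the library
\[
w_{d,s}=\sum_{j=1}^n v_j(d+s\mathbf e_j),
\]
which is uniformly distributed. Let $X$ collect all these messages. It has at most $N^n(N-1)RFL'\le RD$ bits.

By linearity, user $u$ can compute $\Phi_uw_{d,s}$ from $Y_u$. It can therefore form its own transmission and decode $P_{d_u}w_{d,s}$. For $j\ne u$, the $u$-th coordinate of $d+s\mathbf e_j$ is $d_u$, so $Y_u$ determines $P_{d_u}v_j(d+s\mathbf e_j)$. Subtracting these terms leaves $P_{d_u}v_u(d+s\mathbf e_u)$.

As $(d,s)$ varies, user $u$ obtains $P_iv_u(d')$ for all $d'$ and all $i\ne d'_u$. The remaining segment $P_{d'_u}v_u(d')$ is determined by $Y_u$. By \eqref{eq:fano}, the total residual entropy is at most $N^n(N-1)\varepsilon FL'\le\varepsilon D$. The last three assertions are immediate from the construction.
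\end{IEEEproof}

\section{Proof of Theorem~\ref{th:cache}}
\label{app:cache}

\subsection{Rank functions on subspaces}

Let $E$ be a finite binary vector space. A \emph{rank function} is a nondecreasing real function $g$ on its subspaces such that $g(0)=0$ and $g(S+S')+g(S\cap S')\le g(S)+g(S')$. For $E'\subseteq E''$ and any subspace $K$, this gives
\begin{equation}\label{eq:sub}
g(K\cap E'')-g(K\cap E')\ge g\bigl(E'+(K\cap E'')\bigr)-g(E').
\end{equation}

A \emph{slope chain} for $g$ is a chain $0=E_0\subsetneq\dots\subsetneq E_p=E$ with numbers $0\le\eta_1\le\dots\le\eta_p$ such that
\begin{equation}\label{eq:slope}
g(S)-g(E_{i-1})\ge\eta_i\dim(S/E_{i-1})\quad\text{for }E_{i-1}\subseteq S\subseteq E_i,
\end{equation}
with equality at $S=E_i$. Such a chain exists: choose $E_i\supsetneq E_{i-1}$ to minimize the ratio $(g(E_i)-g(E_{i-1}))/\dim(E_i/E_{i-1})$, and let $\eta_i$ be the minimum. Since $E_{i+1}$ was a candidate at step $i$, we have $\eta_{i+1}\ge\eta_i$.

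\begin{lemma}\label{lem:BL}
Let $T_1,\dots,T_n$ be subspaces of $E$ such that $\sum_u\dim(E/(S+T_u))\le\lambda\dim(E/S)$ for every subspace $S$. Then every rank function $g$ satisfies
\[
\sum_u\,[g(E)-g(T_u)]\le\lambda g(E).
\]
\end{lemma}

\begin{IEEEproof}
Take a slope chain for $g$, and put $\eta_0=0$. By \eqref{eq:sub} and \eqref{eq:slope},
\[
g(T_u)\ge\sum_i\eta_i\,[\dim(T_u\cap E_i)-\dim(T_u\cap E_{i-1})].
\]
Summation by parts gives
\begin{align*}
g(E)&=\sum_i(\eta_i-\eta_{i-1})\dim(E/E_{i-1}),\\
g(E)-g(T_u)&\le\sum_i(\eta_i-\eta_{i-1})\dim\bigl(E/(E_{i-1}+T_u)\bigr).
\end{align*}
Sum over $u$ and apply the hypothesis with $S=E_{i-1}$.
\end{IEEEproof}

\subsection{The converse}

Apply Lemma~\ref{lem:lift}. The function $c(S)=\sum_u\dim((S+K_u)/K_u)$ is a rank function on $V$. Take a slope chain $(V_i)$ for $c$, with slopes $\lambda_i$, and put $D_i=\dim(V_i/V_{i-1})$. Then
\begin{equation}\label{eq:mean}
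\sum_iD_i=D,\qquad \sum_i\lambda_iD_i=c(V)\le t^+D.
\end{equation}

For subspaces $S\subseteq V^n$, let $h(S)=H(X\mid\vv\bmod S)$. This is a rank function. Indeed, $\vv\bmod S$ and $\vv\bmod S'$ are independent given $\vv\bmod(S+S')$, so
\[
h(S)+h(S')-h(S+S')-h(S\cap S')=I\bigl(\vv\bmod S;\,\vv\bmod S'\mid X,\,\vv\bmod(S+S')\bigr)\ge0.
\]
Define
\[
x_i=h(V_i^n)-h(V_{i-1}^n),\qquad Q_u=\{\vv\in K_u^n:v_u=0\},\qquad \delta_u(S)=h(S)-h(S\cap Q_u).
\]
We have $x_i\ge0$ and $\sum_ix_i=H(X)\le RD$. We bound $\sum_u\delta_u(V_k^n)$ from both sides.

For the upper bound, pass from $V_{i-1}^n$ to $V_i^n$ one factor at a time. At the $j$-th factor, define a rank function on $E=V_i/V_{i-1}$ by
\[
g(S/V_{i-1})=h(V_i^{j-1}\times S\times V_{i-1}^{n-j})-h(V_i^{j-1}\times V_{i-1}^{n-j+1}).
\]
Let $T_u$ be the image of $K_u\cap V_i$ in $E$. For $V_{i-1}\subseteq S\subseteq V_i$, \eqref{eq:slope} gives
\[
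\sum_u\dim\frac{V_i}{S+(K_u\cap V_i)}=c(V_i)-c(S)\le\lambda_i\dim(V_i/S),
\]
so Lemma~\ref{lem:BL} applies with $\lambda=\lambda_i$. By \eqref{eq:sub}, this step increases $\delta_u$ by at most $g(E)-g(T_u)$ for $u\ne j$. It increases $\delta_j$ by at most $g(E)$. The total increase is thus at most $(\lambda_i+1)g(E)$. Adding all steps,
\begin{equation}\label{eq:up}
\sum_u\delta_u(V_k^n)\le\sum_{i\le k}(\lambda_i+1)x_i.
\end{equation}

For the lower bound, put $C=\vv\bmod V_k^n$. Then
\[
\delta_u(V_k^n)=I(X;Y_u\mid C)+I(X;v_u\mid Y_u,C)\ge H(X^u\mid C)+\dim(V_k\cap K_u)-\varepsilon D.
\]
Moreover, $\sum_uH(X^u\mid C)\ge H(X\mid C)=\sum_{i\le k}x_i$ and $\sum_u\dim(V_k\cap K_u)=n\dim V_k-c(V_k)$. Combining this with \eqref{eq:up}, we get, for every real $\lambda$,
\[
\sum_{i:\lambda_i\le\lambda}(n-\lambda_i)D_i\le\sum_{i:\lambda_i\le\lambda}\lambda_ix_i+n\varepsilon D.
\]
Multiply by $\lambda^{-2}$ and integrate over $[1/2,\infty)$:
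\begin{equation}\label{eq:int}
\sum_iD_i\,\frac{n-\lambda_i}{\max\{\lambda_i,1/2\}}\le(R+2n\varepsilon)D.
\end{equation}

Let $\ell$ be the tangent to $\lambda\mapsto n/\lambda-1$ at $t^+\ge1$. It is decreasing, and $\ell(0)\le2n-1$. The fraction in \eqref{eq:int} is at least $\ell(\lambda_i)$. For $\lambda_i\ge1/2$ this follows from convexity, and otherwise the fraction exceeds $2n-1$. By \eqref{eq:mean}, $R+2n\varepsilon\ge\ell(t^+)=m/M^+-1$. Letting $\varepsilon\to0$ proves the first claim.

For uncoded caching, order the coordinates of $V$ by increasing number of users that store them, and let $V_i$ be spanned by the first $i$ coordinates. This is a slope chain with integer slopes. We may then take for $\ell$ the line through a linear piece of $\rho$ containing $t^+$. It satisfies $\ell(0)\le2n-1$ and $\ell(s)\le n/s-1$ at all positive integers $s$. This gives $R\ge\rho(t^+)=R(M^+)$.

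\section{Proof of Theorem~\ref{th:linear}}
\label{app:linear}

In a linear code, $W_{d_u}$ is uniform on an affine subspace of fixed dimension given $(X_d,Z_u)$. Once $P_e<1/2$, this dimension is zero, so Lemma~\ref{lem:lift} applies with $\varepsilon=0$.

Write $X=\sum_j\pi_jv_j$ with linear maps $\pi_j:V\to U$. Here $\dim U\le RD$, and each coordinate of $U$ belongs to the user that transmits it. Let $I_u=\sum_{j\ne u}\pi_jK_u$. The lifted code has two properties:
\begin{itemize}
\item[(a)] The coordinates of user $u$ vanish on $I_u+\pi_uK_u$, since $X^u$ is a function of $Y_u$.
\item[(b)] The map $K_u\to U/I_u$ induced by $\pi_u$ is injective, since user $u$ decodes $v_u$.
\end{itemize}
Both persist when we extend scalars to a field $\KK$ containing distinct elements $\omega_1,\dots,\omega_n$. Define the $\KK[z]$-modules
\[
\mathcal V=\{p\in V[z]:p(\omega_u)\in K_u\ \forall u\},\qquad
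\mathcal U=\{p\in U[z]:p(\omega_u)\in I_u\ \forall u\}.
\]

We use the following standard fact \cite{Forney}, \cite[Section~6.3]{Kailath}. A submodule of $\KK[z]^k$ of finite codimension has a basis of $k$ vectors whose leading coefficient vectors are linearly independent. The degrees of these vectors add up to the codimension. Every element of degree at most $s$ is a $\KK[z]$-combination of the basis vectors of degree at most $s$.

Let $t_1,\dots,t_D$ be the degrees of such a basis of $\mathcal V$, and let $e_1,\dots,e_{\dim U}$ be those for $\mathcal U$. By interpolation,
\begin{equation}\label{eq:deg}
\sum_it_i=\sum_u\codim K_u\le t^+D.
\end{equation}

\begin{lemma}\label{lem:det}
For every integer $s\ge0$,
\[
\sum_{i:t_i\le s}(n-t_i)\le\sum_{i:e_i\le s+1}(e_i-1).
\]
\end{lemma}

\begin{IEEEproof}
Let the $a$ columns of $\Am(z)$ be the basis vectors of $\mathcal V$ of degree at most $s$. Let the $b$ columns of $\Bm(z)$ be those of $\mathcal U$ of degree at most $s+1$. Empty determinants equal $1$. Recall that if a square polynomial matrix has corank $k$ at $\omega$, then $(z-\omega)^k$ divides its determinant. Applying this to a nonzero maximal minor of $\Am$ gives
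\begin{equation}\label{eq:A}
\sum_u\,[a-\rank\Am(\omega_u)]\le\sum_{i:t_i\le s}t_i.
\end{equation}

Fix $u$. The columns of $(z-\omega_u)\pi_u\Am$ vanish at $\omega_u$, and at $\omega_j$, $j\ne u$, they lie in $\pi_uK_j\subseteq I_j$. They therefore belong to $\mathcal U$. They have degree at most $s+1$, so
\begin{equation}\label{eq:C}
(z-\omega_u)\pi_u\Am=\Bm\Cm_u
\end{equation}
for some polynomial matrix $\Cm_u$.

Suppose that $\Cm_u(\omega_u)y=0$ for some $y\in\KK^a$. Then $z-\omega_u$ divides $\Cm_uy$, and \eqref{eq:C} shows that $\pi_u\Am y\in\mathcal U$. Hence $\pi_u\Am(\omega_u)y\in I_u$. Since $\Am(\omega_u)y\in K_u$, property (b) gives $\Am(\omega_u)y=0$. Therefore
\begin{equation}\label{eq:rk}
\rank\Cm_u(\omega_u)\ge\rank\Am(\omega_u).
\end{equation}

Choose one nonsingular $b\times b$ submatrix of $\Bm$, with determinant $\Delta(z)$. Let $\beta_u$ of its rows belong to user $u$, so that $\sum_u\beta_u=b$. By (a), these $\beta_u$ rows vanish at $\omega_u$. Divide them by $z-\omega_u$, and call the resulting square polynomial matrix $\Bm_u$.

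By \eqref{eq:C}, each row of $\Bm_u\Cm_u$ is either a multiple of $z-\omega_u$ or a row of $\pi_u\Am$ belonging to user $u$. Rows of the second kind also vanish at $\omega_u$, by (a). Thus $\Bm_u(\omega_u)\Cm_u(\omega_u)=0$. By \eqref{eq:rk}, the polynomial $\Delta=(z-\omega_u)^{\beta_u}\det\Bm_u$ vanishes at $\omega_u$ to order at least $\beta_u+\rank\Am(\omega_u)$. Counting its zeros and using \eqref{eq:A},
\[
\sum_{i:e_i\le s+1}e_i\ \ge\ \deg\Delta\ \ge\ b+na-\sum_{i:t_i\le s}t_i,
\]
which is the claim.
\end{IEEEproof}

For $s=0$, the right side of Lemma~\ref{lem:det} is at most zero, so every $t_i$ is positive. For $s\ge1$, drop the nonpositive terms on the right, multiply by $1/(s(s+1))$, and sum over $s$. Since $\sum_{s\ge k}1/(s(s+1))=1/k$, we obtain
\[
\sum_{i=1}^D\rho(t_i)=\sum_{i=1}^D\frac{n-t_i}{t_i}\le\#\{i:e_i\ge2\}\le RD.
\]
As $\rho$ is convex and decreasing, \eqref{eq:deg} gives $R\ge\rho(t^+)=R(M^+)$.

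\section{Two Entropy Inequalities and Proof of Theorem~\ref{th:shared}}
\label{app:shared}

\subsection{Limiting quantities}

Fix $n$ and $\mu\in(0,1]$. Consider a sequence of arbitrary codes in which each cache holds at most a fraction $\mu$ of the library, the number $N$ of segments tends to infinity, $\varepsilon\to0$ in \eqref{eq:fano}, and the rates tend to $R$. Only requests for distinct segments will be used.

From now on, entropies are measured in segments and averaged over all relabelings of the users and of the segments. The Shannon inequalities remain valid, and every entropy becomes invariant under relabeling.

Pass to a subsequence along which the following limits exist:
\begin{align*}
r_k&=\lim H(X_{(1,\dots,n)}\mid Z_{[k]},W_{[k]}),&&0\le k\le n,\\
b_k&=\lim H(W_k\mid Z_{[k]},W_{[k-1]}),&&1\le k\le n,\\
\varphi_k(x)&=\lim N^{-1}H(W\mid Z_{[k]},W_{[\lfloor xN\rfloor]}),&&0\le k\le n,\quad 0\le x\le1.
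\end{align*}
The last limit can be taken uniformly in $x$ by the Arzel\`a--Ascoli theorem, because conditioning on one more segment changes an entropy by at most $1$. Set
\[
\alpha_k=\max\{1-k\mu,0\},\qquad c_k=2\int_0^1\varphi_k(x)\,dx,\qquad z_k=\varphi_k-\varphi_{k+1}.
\]
Then $r_0\le R$, $c_0=1$ and $\varphi_k(0)\ge\alpha_k$. The value $z_k(x)$ is the limit of $N^{-1}H(Z_{k+1}\mid Z_{[k]},W_{[\lfloor xN\rfloor]})$, so $z_k$ is nonnegative and nonincreasing.

\begin{lemma}\label{lem:succ}
In both networks, for $0\le k<n$,
\[
r_k-r_{k+1}\ge b_{k+1}\ge\alpha_{k+1},\qquad b_{k+1}c_{k+1}\ge\alpha_{k+1}^2.
\]
In the D2D network, we also have $\frac{n-k-1}{n-k}\,r_k\ge r_{k+1}+b_{k+1}$. \hfill$\square$
\end{lemma}

\begin{IEEEproof}
Let $C=(Z_{[k]},W_{[k]})$ and $X=X_{(1,\dots,n)}$. For $u>k$, \eqref{eq:fano} gives
\[
H(X\mid C)\ge H(X\mid C,Z_u)\ge H(W_u\mid C,Z_u)+H(X\mid C,Z_u,W_u)-\varepsilon.
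\]
The right side tends to $b_{k+1}+r_{k+1}$. In the D2D network, $H(X\mid C,Z_u)\le H(X\mid C)-H(X^u\mid C)$ and $\sum_{u>k}H(X^u\mid C)\ge H(X\mid C)$. Averaging over $u>k$ gives the last assertion.

Next, let $k\ge1$. The decrements of $j\mapsto H(W\mid Z_{[k]},W_{[j]})$ are $H(W_{j+1}\mid Z_{[k]},W_{[j]})$. They are at most $1$ and nonincreasing in $j$, and the one at $j=k-1$ tends to $b_k$. Hence $\varphi_k(x)\ge\alpha_k-b_kx$. Since $\varphi_k(1)=0$, we get $b_k\ge\alpha_k$. If $\alpha_k>0$, integration over $[0,\alpha_k/b_k]$ gives $c_k\ge\alpha_k^2/b_k$.
\end{IEEEproof}

\begin{lemma}\label{lem:stair}
In both networks, for all positive integers $q,J$ with $q+J-1\le n-k$,
\[
\frac J2(c_k-c_{k+1})\ \ge\ \sum_{j=1}^{J-1}z_k(j/J)\ \ge\ q\alpha_{k+1}-\frac1J\left[\binom q2r_{k+1}+qr_k\right].
\]
\end{lemma}

\begin{IEEEproof}
The first inequality holds because $z_k$ is nonnegative and nonincreasing.

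For the second, form disjoint blocks $B_1,\dots,B_J$ of $\beta=\lfloor(N-n)/J\rfloor$ segments each. Assign one of the remaining segments to each user as its own \emph{idle} request. Let $C$ consist of $Z_{[k]}$ and the fewer than $n+J$ segments outside the blocks. Choose $q+J-1$ users outside $[k]$, number them $l=1,\dots,q+J-1$, and write $Z'_l$ for their caches.

For $i\in[q]$, define \emph{bundle} $i$ as a list of $\beta$ messages. In these messages, user $l$ requests the segments of $B_{l-i+1}$ one by one if $1\le l-i+1\le J$, and all other users are idle. Let $G_i$ consist of bundles $i,\dots,q$, and put $e(i,j)=H(B_j\mid G_i,B_{[j-1]},C)$. By the chain rule,
\begin{equation}\label{eq:rows}
\sum_{j=1}^Je(i,j)=H(W\mid C)-H(G_i\mid C).
\end{equation}

If $i+j-1=l$, then user $l$ decodes $B_j$ from $G_i$, and so
\[
e(i,j)\le H(Z'_l\mid G_i,B_{[j-1]},C)-H(Z'_l\mid G_i,B_{[j]},C)+\beta\varepsilon.
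\]
Fix $l$ and add these inequalities in order of increasing $j$. Since $G_{i-1}$ contains $G_i$, each subtracted entropy is at least the leading entropy of the next inequality. Up to $o(N)$, the sum is therefore at most $H(Z'_l\mid G_l,C)$ if $l\le q$, and at most $H(Z'_l\mid B_{[l-q]},C)$ if $l>q$. Summing over $l$ and using \eqref{eq:rows},
\[
qH(W\mid C)\le\sum_{l=1}^qH(Z'_l,G_l\mid C)+\sum_{j=1}^{J-1}H(Z'_{q+j}\mid B_{[j]},C)+o(N).
\]
Subtracting $\sum_{l\le q}H(Z'_l\mid C)$ from both sides, we get
\[
\sum_{l=1}^qH(W\mid Z'_l,C)\le\sum_{l=1}^qH(G_l\mid Z'_l,C)+N\sum_{j=1}^{J-1}z_k(j/J)+o(N).
\]
The left side is at least $qN\alpha_{k+1}-o(N)$. The users in $[k]$ are always idle, user $l$ is idle in bundles $l+1,\dots,q$, and $C$ contains all idle requests. Bounding the messages one at a time gives
\[
H(G_l\mid Z'_l,C)\le\beta\,[r_k+(q-l)r_{k+1}]+o(N).
\]
Sum over $l$, divide by $N$ and pass to the limit.
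\end{IEEEproof}

\subsection{Proof of Theorem~\ref{th:shared}}

Apply Lemma~\ref{lem:lift} to the given codes. Build a new library from any number of independent uniform elements of $V$, and let user $u$ store each of them modulo $K_u$. The lifted delivery serves every request for distinct elements. Letting their number grow as $\varepsilon\to0$, we obtain a sequence as above, with $\mu=\mu^+$ and $z_0(x)\le\mu^+(1-x)$.

Use Lemma~\ref{lem:stair} with $k=0$, $q\in[n]$ and $J=n-q+1$. By Lemma~\ref{lem:succ}, $r_1\le R-(1-\mu^+)$. Hence
\[
\binom{q+1}2R\ge(1-\mu^+)\left[qJ+\binom q2\right]-\mu^+\binom J2.
\]
Since $qJ+\binom q2+\binom J2=\binom{n+1}2$, this reads
\[
R\ge\frac{2n-q+1}{q+1}-\frac{(n+1)\,t^+}{q(q+1)}.
\]
The right side is linear in $t^+$ and equals $(n-t^+)/(t^++1)$ at $t^+=q-1$ and at $t^+=q$. Choosing $q=\lceil t^+\rceil$ gives $R\ge R_{\rm MN}(M^+)$.

\section{Proof of Theorem~\ref{th:gap}}
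\label{app:gap}

Choose values $L\to\infty$ along which $R_L^*(M)\to R^*(M)$, and for each of them choose a code with sufficiently large $F$. This gives a sequence as in Appendix~\ref{app:shared}, with $\mu=M/m$ and $R=R^*(M)$. Put
\[
\kappa=m/M=n/t>1,\qquad A_i=\sum_{k\ge1}\alpha_k^i.
\]
With $s=\lfloor t\rfloor$, the definition of $\rho$ gives
\begin{equation}\label{eq:chord}
R(M)\le\frac{n-t}s,\qquad
R(M)=\kappa-1+\frac{\kappa(t-s)(s+1-t)}{s(s+1)}\le\kappa-1+\frac\kappa{4t}.
\end{equation}
Since $n-t=t(\kappa-1)$, the bound \eqref{eq:gap} follows from \eqref{eq:chord} and the two lower bounds in the theorem.

\subsection{The factor $2$}

The D2D inequality of Lemma~\ref{lem:succ} gives $\frac{r_k}{n-k}\ge\frac{r_{k+1}+\alpha_{k+1}}{n-k-1}$ for $k\le n-2$. Therefore
\[
R\ge\sum_{k=1}^{n-1}\frac n{n-k}\,\alpha_k.
\]

If $\kappa\le2$, then $s\ge(n-1)/2$. The first term alone gives $R\ge(n-t)/(n-1)\ge R(M)/2$.

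Now let $\kappa\ge2$. As functions of $\kappa$, the sums $\kappa\sum_{k\ge1}\alpha_k$ and $\kappa\sum_{k\ge1}k\alpha_k$ interpolate linearly, between integers, the convex functions $\kappa(\kappa-1)/2$ and $(\kappa^3-\kappa)/6$. They are thus at least as large as these functions. Using $n/(n-k)\ge1+k/n$, and $\alpha_k=0$ for $k\ge n$, we get
\[
2R\ge\kappa-1+\frac{\kappa^2-1}{3n}\ge\kappa-1+\frac\kappa{4t}\ge R(M).
\]

\subsection{The factor $3/2$}

This part applies to both networks. Let $t>1$. By Lemma~\ref{lem:succ}, $R\ge A_1$, and $r_k\le R$ for all $k$. If $\kappa\le3/2$, then $R\ge\alpha_1=(\kappa-1)/\kappa\ge\frac23(\kappa-1)$, and \eqref{eq:main} follows. We may therefore assume that
\[
\kappa\ge3/2\qquad\text{and}\qquad R\le\tfrac23(\kappa-1).
\]

We show that the product $r_kc_k$ decreases by roughly $2\alpha_{k+1}^2$ at each step. Fix $k\ge0$ with $k+1<\kappa$, and set
\[
\alpha=\alpha_{k+1},\qquad J=\left\lceil\frac{n-\kappa}2\right\rceil,\qquad x=\frac{J\alpha}{r_k},\qquad q=\lfloor x\rfloor.
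\]
Since $r_k\ge\alpha>0$, we have $q\le J$. Hence $q+J-1<n-\kappa+1<n-k$, and Lemma~\ref{lem:stair} applies; for $q=0$ its conclusion is trivial. Using also $r_{k+1}\le r_k-\alpha$,
\begin{align*}
J^2(c_k-c_{k+1})&\ge r_k\,[2qx-q(q+1)]+\alpha\,q(q-1)\\
&\ge r_k(x^2-x)+\alpha(x^2-3x),
\end{align*}
where the second line uses $q\le x<q+1$. Multiplying by $r_k/J^2$ and using $r_k\le R$ gives
\[
r_k(c_k-c_{k+1})\ge\alpha^2+\frac{\alpha^3}R-\frac{\alpha R+3\alpha^2}J.
\]
Lemma~\ref{lem:succ} gives
\[
(r_k-r_{k+1})\,c_{k+1}\ge\alpha^2.
\]
The left sides of these two inequalities add up to $r_kc_k-r_{k+1}c_{k+1}$. Summing over $k$ and using $r_0c_0\le R$, we obtain
\[
R\ge2A_2+\frac{A_3}R-\frac{RA_1+3A_2}J.
\]
We have $A_1\le\kappa/2$ and $3A_2\le3(1-1/\kappa)A_1\le\frac34\kappa R$. Also $J\ge\kappa(t-1)/2$. The last fraction is therefore at most $5R/(2t-2)$, and
\begin{equation}\label{eq:last}
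\frac{2t+3}{2t-2}\,R\ge2A_2+\frac{3A_3}{2(\kappa-1)}.
\end{equation}

It remains to show that the right side of \eqref{eq:last} is at least $\frac23(\kappa-1)$. Let $f=\kappa-\lfloor\kappa\rfloor$. Summing the squares and cubes gives
\[
A_2=\frac{\kappa(\kappa-1)(2\kappa-1)-f(1-f)(1-2f)}{6\kappa^2},\qquad
A_3=\frac{\kappa^2(\kappa-1)^2-f^2(1-f)^2}{4\kappa^3}.
\]
Consequently,
\[
24\kappa^2\left[2A_2+\frac{3A_3}{2(\kappa-1)}-\frac23(\kappa-1)\right]
=\kappa(\kappa-1)-8f(1-f)(1-2f)-\frac{9f^2(1-f)^2}{\kappa(\kappa-1)}.
\]
If $3/2\le\kappa<2$, then $f\ge1/2$, and this expression is at least $\frac34-0-\frac34=0$. If $\kappa\ge2$, it is at least $2-1-\frac9{32}>0$. This proves \eqref{eq:main}.

\end{document}
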